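# Groups and stable reducts without the group configuration theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blossier, Martin-Pizarro and Wagner proved that a group type-definable in a simple theory has a subgroup of bounded index which maps to a group ∗-interpretable in a given stable reduct, by a homomorphism capturing all the dependence that the group law creates in the reduct. We give a short proof of their theorem from basic forking calculus and stabilizers. Three canonical bases turn out to be *definable* from one another, which makes the group configuration theorem unnecessary.

## 1. Introduction

Throughout, $T$ is a complete simple theory, $T_0$ is a stable reduct, and $G$ is a group type-definable over $\emptyset$ in $T$. We write $\downarrow$ for forking independence. An index $0$ means that a notion is taken in $T_0$. A group is *∗-interpretable* if its elements are possibly infinite tuples of imaginaries, and its domain and law are type-definable. As in [1], a homomorphism is *definable* if its graph is type-definable.

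**Theorem** ([1, Théorème 3.1 and Remarque 3.5]). *Assume that $T_0$ has geometric elimination of imaginaries. There is a normal subgroup $N$ of $G$, type-definable over $\emptyset$, with the following properties.*

**(a)** *Over some parameters, there are a type-definable subgroup $G_N\ge N$ of bounded index in $G$ and a definable homomorphism with kernel $N$ from $G_N$ to a group ∗-interpretable in $T_0$.*

**(b)** *For every set $B$ and all independent generics $a,b$ of $G$ over $B$, there is $D\supseteq B$ with $D\downarrow_B a,b$ such that*
$$\operatorname{acl}(D,a),\operatorname{acl}(D,b)\ \downarrow^0_W\ \operatorname{acl}(D,ab),$$
*where all closures consist of real elements and*
$$W=\operatorname{acl}(D,abN)\cap\operatorname{acl}_0\big(\operatorname{acl}(D,aN),\operatorname{acl}(D,bN)\big).$$
*One can obtain $D$ by adding to $B$ countably many independent generics over $B,a,b$, chosen without reference to $T_0$.*

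### Previous work

To my knowledge, the only proof in this generality is the original one. It obtains $N$ from a Schlichting-type theorem on invariant families of subgroups [10, Theorem 4.5.13]. It then builds a six-point configuration in $T_0$ by a nested iteration of Morley sequences, and shows that the two lines through each point assign it the same closure. Finally it applies Hrushovski's group configuration theorem, extended to infinite tuples, takes a stabilizer, and descends from the new parameters that theorem introduces. The later variant for stable $T$ [2, Théorème 1.10] also uses the group configuration theorem.

Related embedding theorems for particular theories of fields appear in [3, 5, 6, 8, 9]. In [3, 8, 9] the group law can be made generically definable in the reduct, so that a group chunk argument applies. The Theorem has no such hypothesis.

### What is new

The hard part of the group configuration theorem is the passage from algebraic to definable relations. We observe that this passage is not needed here, because a canonical base lies in the *definable* closure of a Morley sequence. This simplifies the proof in three ways.

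1. The triangle $a,b,ab$ and a single sequence of parameters replace the six-point configuration. They yield three tuples, each $T_0$-definable from the other two (§3).
2. The group in $T_0$ can then be written down, with no new parameters, as a set of germs $f_u^{-1}f_v$ (§5). No group configuration or group chunk theorem is invoked.
3. The subgroup $N$ is defined directly as an intersection (§4). We need neither [10, Theorem 4.5.13] nor the description of ∗-interpretable stable groups as projective limits.

The idea of putting translated Morley sequences into $D$ comes from [1]. Groups of germs go back to Weil [12] and Hrushovski [4], and the use of a stabilizer in $G\times H$ to Hrushovski and Pillay [5]. The set $Y$ in Lemma 4 is a device of Wagner [11, Lemma 1.11]. No result of [1] is used.

## 2. Preliminaries

We work in a monster model. "Small" and "bounded" mean smaller than its degree of saturation. **Until §6, the imaginary sorts of $T_0$ are added to both theories**, and $\operatorname{acl}$, $\operatorname{acl}_0$, $\operatorname{dcl}_0$ are taken in these sorts. The hyperimaginary bounded closure is denoted by $\operatorname{bdd}$.

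We use the forking calculus and the following textbook material.

* *In $T_0$* [7, Chapter 1]. Types over algebraically closed sets are stationary, and their global nonforking extensions are definable. The canonical base of a stationary type lies in the definable closure of any infinite Morley sequence in it.
* *In $T$* [10, Chapters 2–3]. The independence theorem holds for Lascar strong types. If $\pi$ is a Lascar strong type over $C$, then "$x\models\pi$ and $x\downarrow_C y$" is type-definable over $\operatorname{bdd}(C)$.
* *Generics* [10, Chapter 4]. Generics exist over every set, and do not fork over the parameters of the group. Genericity over $C$ is preserved by nonforking extension, inversion, and translation by elements definable over $C$. A subgroup type-definable over $\operatorname{bdd}(C)$ that contains a generic over $C$ has bounded index.

We also need the basic lemma by which stabilizers are defined in simple theories.

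**Fact** ([10, Lemma 4.4.8]; see also [11, Lemma 1.10]). *Let $X$ be a nonempty subset of a ∗-interpretable group, both type-definable over $\operatorname{bdd}(C)$. Suppose that $x^{-1}y\in X$ whenever $x,y\in X$ are independent over $C$. Then $X\cdot X$ is a type-definable subgroup containing $X$, and all its generics over $C$ lie in $X$.*

The next two lemmas are known. The first is [1, Lemme 2.1], and the second is the usual "strong germs" argument.

**Lemma 1.** *If $C=\operatorname{acl}(C)$ and $u\downarrow_C V$, then $u\downarrow^0_C V$.*

*Proof.* Extend $\operatorname{tp}(u/C,V)$ to a global type $\mathfrak p$ that does not fork over $C$. Let $\varphi$ be a formula of $T_0$ and $(m_j)_{j<\omega}$ a $C$-indiscernible sequence. A stable formula cannot alternate infinitely often along such a sequence. So $\varphi(x,m_0)\leftrightarrow\neg\varphi(x,m_1)$ divides over $C$ and is not in $\mathfrak p$.

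Hence the $T_0$-part of $\mathfrak p$ is fixed by all Lascar strong automorphisms over $C$. Its canonical base consists of $T_0$-imaginaries, so it lies in $\operatorname{acl}(C)=C$. ∎

**Lemma 2.** *Suppose that $C=\operatorname{acl}_0(C)$ and $\operatorname{Cb}_0(u,v/C)\subseteq C'\subseteq C$. If $v\subseteq\operatorname{dcl}_0(C,u)$, then $v\subseteq\operatorname{dcl}_0(C',u)$.*

*Proof.* Since $u,v\downarrow^0_{C'}C$, we have $v\subseteq\operatorname{acl}_0(C',u)$. So every realization $v'$ of $\operatorname{tp}_0(v/C',u)$ also satisfies $u,v'\downarrow^0_{C'}C$. As $\operatorname{tp}_0(u,v/C')$ is stationary, $v'$ realizes $\operatorname{tp}_0(v/C,u)$. Thus $v'=v$. ∎

## 3. A definable triangle

Let $a,b$ be independent generics over $B$. Put $x_0=a$, $x_1=b$ and $x_2=(ab)^{-1}$, and read these indices modulo 3. Then $x_ix_{i+1}x_{i+2}=1$ for all $i$.

**Proposition 3.** *There are independent generics $(d_n)_{n<\omega}$ over $B,a,b$, chosen without reference to $T_0$, such that the sets*
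$$D=B\cup\{d_n:n<\omega\},\qquad F_i=\operatorname{acl}(D,x_i),\qquad U_i=F_i\cap\operatorname{dcl}_0(F_{i+1},F_{i+2})$$
*satisfy, for all $i$:*

(i) $\operatorname{Cb}_0(F_{i+1},F_{i+2}/F_i)\subseteq U_i$;

(ii) $U_i\subseteq\operatorname{dcl}_0(U_{i+1},U_{i+2})$.

*Proof.* Suppose that $D_n=B\cup\{d_k:k<n\}$ has been constructed. Any two of $x_0,x_1,x_2$ are independent generics over $D_n$. Choose an automorphism $\tau_n$ fixing $\operatorname{bdd}(D_n,x_n)$ such that $y_n=\tau_n(x_{n+1})$ is independent of $x_{n+1}$ over $D_n,x_n$. Then $y_n$ is generic over $D_n,a,b$, and so is $d_n:=x_{n+1}^{-1}y_n$. By construction,
$$\tau_n(x_n,\,x_{n+1},\,x_{n+2})=(x_n,\ x_{n+1}d_n,\ d_n^{-1}x_{n+2}).\tag{1}$$

(i) Let $u$ be a finite tuple from $F_{i+1}\cup F_{i+2}$. Choose $m$ with
$$u\subseteq\operatorname{acl}(D_m,x_{i+1})\cup\operatorname{acl}(D_m,x_{i+2}),$$
and put $C=\operatorname{acl}(D_m,x_i)$. Then $u\subseteq\operatorname{acl}(C,x_{i+1})$, so $u\downarrow_C F_i$.

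For $n\ge m$ with $n\equiv i\pmod 3$, put $u_n=\tau_n(u)$. These tuples realize $\operatorname{tp}(u/C)$, and by (1) they lie in $F_{i+1}\cup F_{i+2}$. They are independent over $C$. Indeed, $u_n\subseteq\operatorname{acl}(C,y_n)$, and $y_n$ is generic over $\operatorname{acl}(D_n,a,b)$, which contains $C$ and the earlier $u_k$.

By Lemma 1, the $u_n$ form a Morley sequence in $\operatorname{tp}_0(u/C)$, and $u\downarrow^0_C F_i$. Hence
$$\operatorname{Cb}_0(u/F_i)=\operatorname{Cb}_0(u/C)\subseteq C\cap\operatorname{dcl}_0\big((u_n)_n\big)\subseteq U_i.$$

(ii) We have $U_i\subseteq\operatorname{dcl}_0(F_{i+1},F_{i+2})$. By (i), Lemma 2 applies with $(C,C')=(F_{i+1},U_{i+1})$ and gives $U_i\subseteq\operatorname{dcl}_0(U_{i+1},F_{i+2})$. Now apply it again with $(C,C')=(F_{i+2},U_{i+2})$. ∎

## 4. The subgroup $N$, and part (a)

It is convenient to allow multivalued homomorphisms. For a subgroup $S\le G\times H$ and a set $Z\subseteq G$, let $\operatorname{dom}S$ be the projection of $S$ to $G$, and put
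$$S(Z)=\{h:(g,h)\in S\text{ for some }g\in Z\},\qquad\ker S=\{g:(g,1)\in S\}.$$
Call $S$ a **link** if, allowing parameters:

* $H$ is ∗-interpretable in $T_0$ and $S$ is type-definable in $T$;
* $\operatorname{dom}S$ has bounded index in $G$, and $S(1)$ is small.

The class of kernels of links is closed under conjugation in $G$ and under automorphisms of the monster model. It is also closed under small intersections: if the $S_j$ are links, then $\{(g,(h_j)_j):(g,h_j)\in S_j\text{ for all }j\}$ is a link with kernel $\bigcap_j\ker S_j$.

**Definition.** Let $N$ be the intersection of all normal subgroups of $G$ that are type-definable over $\operatorname{bdd}(\emptyset)$ and contain the kernel of some link.

This family of subgroups contains $G$, is small, and is invariant under automorphisms. Therefore $N$ is normal, is type-definable over $\emptyset$, and contains the kernel of a link.

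**Lemma 4.** *For every link $S$ and every $g\in G$, the set $S(gN)$ is small.*

*Proof.* Since $\operatorname{dom}S$ normalizes $\ker S$, the latter has boundedly many conjugates in $G$. Their intersection $K$ is normal in $G$ and is the kernel of a link. The image under $S$ of a coset of $K$ is empty or a coset of $S(1)$. So it suffices to show that $N\cap K$ has bounded index in $N$.

Write $K=K_z$, where $z$ is the tuple of parameters. Let $\pi$ be the Lascar strong type of $z$ over $\emptyset$, and put
$$Y=\{y\in G: y\in K_{z'}\text{ for some }z'\models\pi\text{ with }z'\downarrow y\}.$$
By the independence theorem, independent elements $y,y'\in Y$ have a common witness $z'\downarrow y,y'$. Hence $y^{-1}y'\in Y$. By the Fact, $L=Y\cdot Y$ is a subgroup type-definable over $\operatorname{bdd}(\emptyset)$.

Given $y\in Y$ and $t\in G$, we can choose the witness $z'$ for $y$ independent of $y,t$. As $K_{z'}$ is normal, $t^{-1}yt\in Y$. So $L$ is normal.

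Let $(z_j:j<|T|^+)$ be independent realizations of $\pi$. By local character, every $y\in G$ is independent of some $z_j$. So $Y$ contains $\bigcap_jK_{z_j}$, which is the kernel of a link. It follows that $N\le L$.

Finally, a generic of $L$ lies in $Y$. Move its witness to $z$ by an automorphism over $\operatorname{bdd}(\emptyset)$. This shows that $K$ contains a generic of $L$ over $z$. Thus $[L:L\cap K]$ is bounded, and so is $[N:N\cap K]$. ∎

**Proof of (a).** Take a link $S\le G\times H$ with $\ker S\le N$. By Lemma 4, the type-definable group $I=S(N)$ is small. Its normalizer $H'$ in $H$ contains $S(G)$, because $N$ is normal. Since $\ker S\le N$, a pair $(g,h)\in S$ satisfies $g\in N$ if and only if $h\in I$. Hence
$$\phi(gn)=hI\qquad\big((g,h)\in S,\ n\in N\big)$$
defines a homomorphism from $G_N=(\operatorname{dom}S)N$ to $H'/I$, with kernel $N$.

It remains to code $H'/I$ in $T_0$. Being small and type-definable, $I$ has finite projection to every finite set of coordinates. By compactness, each coordinate of a product in $H$ is a $T_0$-definable function of finitely many coordinates of the factors. So the projection of $hI$ to a finite set $J$ of coordinates is finite, and its code $c_J(h)$ is a $T_0$-definable function of $h$, with parameters.

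A type-definable set is determined by its projections to finite sets of coordinates. So $(c_J(h))_J$ codes $hI$. In particular $I$ is type-definable in $T_0$, and so is $H'$, since $I$ is small. These codes make $H'/I$ ∗-interpretable in $T_0$ and the graph of $\phi$ type-definable. ∎

## 5. From a definable triangle to a link

We recall the notion of a germ, working in $T_0$. Let $q$ be a type over $E=\operatorname{acl}_0(E)$. A map between sets of possibly infinite tuples is *definable* if each of its coordinates is. Two definable maps have the same *germ* on $q$ if they agree on the realizations of $q$ that are independent of their parameters over $E$.

By definability of types, equality of germs in a definable family is a definable equivalence relation in each coordinate. We identify a germ with the resulting tuple of imaginaries. Suppose that $f$ is defined over $C=\operatorname{acl}_0(C)\supseteq E$, and that $\xi\models q$ with $\xi\downarrow^0_EC$. Then
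$$\text{the germ of }f\text{ is interdefinable over }E\text{ with }\operatorname{Cb}_0(\xi,f(\xi)/C),\tag{2}$$
since the same automorphisms over $E$ fix both.

**Proposition 5.** *Let $a,b$ be independent generics over $D$, and let $c=ab$. Let $\alpha,\beta,\gamma$ be tuples from $\operatorname{acl}(D,a)$, $\operatorname{acl}(D,b)$, $\operatorname{acl}(D,c)$ respectively, each contained in $\operatorname{dcl}_0$ of the other two. Then $\alpha\subseteq\operatorname{acl}(D,aN)$.*

*Proof.* Let $p,q,r$ be the $T_0$-types of $\alpha,\beta,\gamma$ over $E=\operatorname{acl}(D)$. By Lemma 1, the three tuples are pairwise $T_0$-independent over $E$. So $\alpha$ defines a map sending $\beta$ to $\gamma$, whose germ $f_\alpha:q\to r$ is invertible. The same formulas give a germ $f_u$ for every $u\models p$. The assignment $u\mapsto f_u$ is injective, because $\alpha\subseteq\operatorname{dcl}_0(\beta,\gamma)$.

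Take a Morley sequence $(a_j,b_j,\alpha_j,\beta_j)_{j<\omega}$ over $\operatorname{bdd}(D,c)$ that starts with $(a,b,\alpha,\beta)$. Then $a_jb_j=c$, and $c,a_0,a_1,\dots$ are independent generics over $D$. Put
$$s_{jk}=\big(a_j^{-1}a_k,\ f_{\alpha_j}^{-1}f_{\alpha_k}\big),\qquad(e,\sigma)=s_{01}.$$

**Step 1: $\sigma\subseteq\operatorname{acl}(D,e)$.**

The element $b_1=a_1^{-1}c$ is generic over $C=\operatorname{acl}(D,a_0,a_1)$, so $\beta_1\downarrow^0_EC$. The composite map representing $\sigma$ is defined over $C$, and sends $\beta_1\mapsto\gamma\mapsto\beta_0$. Since $b_0=eb_1$, we have $\beta_1,\beta_0\downarrow_{\operatorname{acl}(D,e)}C$. Lemma 1 gives $\operatorname{Cb}_0(\beta_1,\beta_0/C)\subseteq\operatorname{acl}(D,e)$. Now apply (2).

**Step 2: $H=\{f_u^{-1}f_v:u,v\models p\}$ is a group, ∗-interpretable in $T_0$ over $E$.**

In this step, independence means $T_0$-independence over $E$. Call an invertible germ $h:q\to q$ *good* if $f_uh=f_v$ for some $u,v\models p$, each independent of $h$. By stationarity, any $u\models p$ independent of $h$ then has such a partner $v$. By injectivity, $v\subseteq\operatorname{dcl}_0(E,u,h)$. So if $u$ is independent of a set containing $h$, then so is $v$.

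Inverses of good germs are clearly good. If $h,k$ are good, choose $u\models p$ independent of $h,k$. Then $f_uh=f_v$ and $f_vk=f_w$, where $v$, and hence $w$, is independent of $h,k$. So $hk$ is good.

The element $e$ is generic over $D,a_0$ and over $D,a_1$. By Step 1 and Lemma 1, $\sigma$ is independent of $\alpha_0$ and of $\alpha_1$. As $f_{\alpha_0}\sigma=f_{\alpha_1}$, the germ $\sigma$ is good. By stationarity, $f_u^{-1}f_v$ is good for every independent pair $u,v\models p$. For an arbitrary pair, write
$$f_u^{-1}f_v=(f_u^{-1}f_w)(f_w^{-1}f_v)$$
with $w\models p$ independent of $u,v$. Thus $H$ is exactly the set of good germs, and it is a group. Its domain and law are type-definable over $E$, because equality of germs is definable in each coordinate.

**Step 3: $(e,\sigma)$ lies in a link $S\le G\times H$ that is type-definable over $\operatorname{bdd}(D)$.**

We take the stabilizer of the common Lascar strong type $\pi$ over $D$ of the $s_{jk}$ with $j<k$. Explicitly, let
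$$X=\{s\in G\times H:\text{for some }w,\text{ both }w\text{ and }ws\text{ realize }\pi,\ \ w\downarrow_Ds,\ \ ws\downarrow_Ds\}.$$
If $s,t\in X$ are independent over $D$, the independence theorem gives a common witness $w\downarrow_Ds,t$. Then $ws$ witnesses $s^{-1}t\in X$. By the Fact, $S=X\cdot X$ is a subgroup type-definable over $\operatorname{bdd}(D)$.

We have $s_{01}s_{12}=s_{02}$. These three elements are pairwise independent over $D$, by Step 1 and the pairwise independence of their first coordinates. So $X$ contains $s_{12}$, and hence every realization of $\pi$. In particular $(e,\sigma)\in S$. Since $e$ is generic over $D$, the group $\operatorname{dom}S$ has bounded index.

To see that $S(1)$ is small, first let $(g,h)\in X$ have witness $(x,\xi)$. By Step 1, $\xi\subseteq\operatorname{acl}(D,x)$ and $\xi h\subseteq\operatorname{acl}(D,xg)$. So $h\subseteq\operatorname{acl}(D,g,x)$. Since $x\downarrow_{D,g}h$, we get $h\subseteq\operatorname{acl}(D,g)$.

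Now let $h\in S(1)$, and take $(g,k)$ generic in $S$ over $D,h$. Both $(g,k)$ and $(g,kh)$ are generic in $S$, so both lie in $X$. Hence $h\subseteq\operatorname{acl}(D,g)$. As $g\downarrow_Dh$, it follows that $h\subseteq E$. So $S(1)$ is small.

**Conclusion.** The set $S(eN)$ contains $\sigma$, is invariant over $\operatorname{bdd}(D),eN$, and is small by Lemma 4. Since $e=a^{-1}a_1$, this gives
$$\sigma\subseteq\operatorname{acl}(D,eN)\subseteq\operatorname{acl}(D,aN,a_1).$$
From $f_\alpha=f_{\alpha_1}\sigma^{-1}$ and injectivity, we obtain $\alpha\subseteq\operatorname{acl}(D,aN,a_1)$. But $a\downarrow_Da_1$ implies $\alpha\downarrow_{D,aN}a_1$. Therefore $\alpha\subseteq\operatorname{acl}(D,aN)$. ∎

## 6. Proof of part (b)

Take $D$, $F_i$ and $U_i$ from Proposition 3. Then $D\downarrow_Ba,b$. For each $i$, apply Proposition 5 to the product $x_ix_{i+1}=x_{i+2}^{-1}$ and to enumerations of $U_i,U_{i+1},U_{i+2}$. This gives $U_i\subseteq\operatorname{acl}(D,x_iN)$. By Proposition 3,
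$$\operatorname{Cb}_0(F_0,F_1/F_2)\subseteq U_2\subseteq\operatorname{acl}(D,abN)\cap\operatorname{dcl}_0\big(\operatorname{acl}(D,aN),\operatorname{acl}(D,bN)\big)\subseteq W\subseteq F_2.\tag{3}$$
Hence $F_0,F_1\downarrow^0_WF_2$. This is (b), with closures taken in the imaginary sorts of $T_0$.

By geometric elimination of imaginaries, every $\operatorname{acl}_0$-closed set is the $\operatorname{acl}_0$-closure of its real part. Applied to $\operatorname{acl}(D,aN)$ and $\operatorname{acl}(D,bN)$, this shows that the real part of $W$ is the set called $W$ in the Theorem. Applied to $W$ itself, it shows that the independence holds over that real part. ∎

**Remarks.**

1. Line (3) gives slightly more than the Theorem. If closures include $T_0$-imaginaries, one may replace $\operatorname{acl}_0$ by $\operatorname{dcl}_0$ in the definition of $W$.
2. The same $D$ works for all stable reducts at once. This is what the applications to relatively one-based and relatively CM-trivial theories [1, Théorèmes 4.9 and 5.7] require.
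3. The proof also covers ∗-definable $G$. If the elements of $G$ are tuples of length $\lambda$, replace $|T|^+$ by $(|T|+\lambda)^+$ in Lemma 4.
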